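\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\allowdisplaybreaks
\newcommand{\kB}{k_{\mathrm B}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\caS}{{\mathcal S}}
\newcommand{\caT}{{\mathcal T}}
\newcommand{\caV}{{\mathcal V}}
\newcommand{\caP}{{\mathcal P}}
\newcommand{\caB}{{\mathcal B}}
\newcommand{\diff}{\mathrm d}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{Non-isothermal Brownian motion in compressible and thermally expanding solvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing hydrodynamic theories of non-isothermal Brownian motion decouple the solvent momentum from the temperature fluctuations. They find that the noise temperature is a dissipation-weighted mean of the solvent temperature.
We contract the complete linearized fluctuating Navier--Stokes--Fourier equations instead, for a particle of any shape, any equation of state, and finite temperature differences.
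The resulting fluctuation-dissipation relation contains an additional term, due to thermal expansion, which is of first order in the heating.
For a hot sphere it changes the known effective temperature $T_0+\frac5{12}\Delta T$ to $T_0+(\frac5{12}-\frac18\alpha_pT_0)\Delta T$, with $\alpha_p$ the expansion coefficient. In a strongly expanding solvent, heating a particle therefore cools its Brownian motion.
We also obtain the full noise spectrum and the instantaneous kinetic temperature of a weakly heated sphere, and show that the friction tensor of an unevenly heated sphere is not symmetric.
\end{abstract}

\maketitle

\section{Introduction}

A Langevin equation replaces the many degrees of freedom of a solvent by a friction and a noise.
In equilibrium the two are tied together by the fluctuation-dissipation theorem, whatever the material properties of the solvent.
This has been confirmed by eliminating the fluid variables from linear fluctuating hydrodynamics, both for incompressible \cite{Zwanzig.1964,Hauge.1973} and for compressible fluids \cite{Chow.1973,Bedeaux.1974}.
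Out of equilibrium no such guarantee exists, and the noise may depend on couplings that are otherwise irrelevant.

The best studied example is hot Brownian motion, in which a particle is kept at a temperature $T_0+\Delta T$ above the ambient value $T_0$ \cite{Rings.2010}.
For a sphere in a solvent of constant density, slow translations and rotations have the effective temperatures $T_0+\frac5{12}\Delta T$ and $T_0+\frac34\Delta T$, to first order in $\Delta T$ \cite{Chakraborty.2011,Rings.2012}.
Falasco and Kroy gave the general theory for a particle of arbitrary shape \cite{Falasco.2016}; see also Refs.~\cite{Falasco.2014,Falasco.2014b,Srivastava.2018}.
Their noise temperature is
\begin{equation}\label{old}
\caT(\omega)=\frac{\int T(\vec r)\,\phi(\vec r,\omega)\,\diff^3r}{\int\phi(\vec r,\omega)\,\diff^3r},
\end{equation}
where $\phi$ is the viscous dissipation caused by oscillating the particle at frequency $\omega$.
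The derivation sets the compressibility to zero and discards terms of order $\epsilon\equiv\alpha_p\Delta T$, where $\alpha_p$ is the isobaric expansion coefficient.
Srivastava and Chakraborty recently evaluated Eq.~\eqref{old} for a sphere in a compressible fluid and found a deep dip in $\caT(\omega)$ at acoustic frequencies \cite{Srivastava.2026}.
In their model, too, the flow is not coupled to the heat equation.
A similar dissipation-weighted rule is used for solids that carry a steady heat flux \cite{Komori.2018}.

The neglected coupling is familiar in other settings.
Advection of the mean temperature by velocity fluctuations produces the long-ranged correlations of non-equilibrium fluids \cite{Sengers.2006}.
Together with thermal expansion, it drives thermoacoustic engines \cite{Swift.1988} and alters the drag on a heated sphere \cite{Kassoy.1966,Ganguli.2019}.
Its effect on Brownian motion is indeed of order $\epsilon$.
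But the non-equilibrium effect described by Eq.~\eqref{old} is itself only of order $\Delta T/T_0$.
The ratio of the two is the material constant $\alpha_pT_0$, which cannot be reduced by heating less.
It is about $0.06$ for water at room temperature, $0.3$ for common organic solvents, and $1$ for an ideal gas, and it diverges at a liquid-vapor critical point.

This paper has two purposes.
The first is to carry out the contraction without either approximation.
Section~\ref{sec1} sets up the complete linear equations, and Sec.~\ref{sec2} reduces them exactly to a generalized Langevin equation. Its noise temperature, Eq.~\eqref{main}, replaces Eq.~\eqref{old}.
The second purpose is to find out what changes for hot Brownian motion.
Section~\ref{sec3} corrects the coefficient $5/12$, gives the spectrum at all frequencies, and determines the equal-time velocity variance in a compressible solvent, which lay outside the scope of Ref.~\cite{Falasco.2016}.
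Section~\ref{sec4} discusses the size and the limitations of these results.

\section{Fluctuating hydrodynamics}\label{sec1}

A rigid particle fills the region $\caP$ with surface $\caS$. A simple fluid in local equilibrium fills the unbounded exterior $\caV$.
As in the final equations of Ref.~\cite{Falasco.2016}, gravity is omitted.
In terms of the total temperature $T_{\rm tot}$ and pressure $P$, the balance laws are \cite{Sengers.2006}
\begin{subequations}\label{hydro}
\begin{align}
&\frac{\diff\varrho}{\diff t}=-\varrho\,\vec\nabla\cdot\vec v,\\
&\varrho\frac{\diff\vec v}{\diff t}=\vec\nabla\cdot\big(-P\vec1+\vec\Gamma[\vec v]+\vec\tau\big),\\
&C\frac{\diff T_{\rm tot}}{\diff t}-\alpha_pT_{\rm tot}\frac{\diff P}{\diff t}
=\vec\nabla\cdot(\kappa\vec\nabla T_{\rm tot}-\vec J)+H. \label{heat}
\end{align}
\end{subequations}
Here $\diff/\diff t=\partial_t+\vec v\cdot\vec\nabla$, $C=\varrho c_p$ is the heat capacity per volume, $\kappa$ is the heat conductivity, and
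\begin{equation}
\vec\Gamma[\vec v]=\eta\big[\vec\nabla\vec v+(\vec\nabla\vec v)^{\rm T}\big]+\big(\eta_{\rm b}-\tfrac23\eta\big)(\vec\nabla\cdot\vec v)\vec1
\end{equation}
is the viscous stress.
Viscous heating is quadratic in the fluctuations and is not displayed.
The equation of state is arbitrary, $\diff\varrho/\varrho=\chi_T\,\diff P-\alpha_p\,\diff T_{\rm tot}$, and all coefficients may depend on temperature and pressure.
Equation~\eqref{heat} also holds in the particle, with its own $C$ and $\kappa$ and with $\alpha_p=0$.
The velocity, the temperature and the total normal heat flux are continuous across $\caS$.

We collect the translational and angular velocity of the particle in the 6-vector $\vec b=(\vec V,\vec\Omega)$.
In $\caP$ and on $\caS$ we then have $\vec v=\sum_\beta b_\beta\vec e^\beta$, where $\vec e^i=\hat{\vec x}_i$ and $\vec e^{3+i}=\hat{\vec x}_i\times\vec r$ for $i=1,2,3$.
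The heat source $H(\vec r;\vec x)$ is localized and may depend on the position and orientation $\vec x$ of the particle.

If the particle is held at $\vec x$, the noiseless equations have a conduction state with $\vec v=0$, uniform pressure $P_0$, and a temperature $T(\vec r;\vec x)$ that solves
\begin{equation}
\vec\nabla\cdot(\kappa\vec\nabla T)+H=0,\qquad T\to T_0\quad\text{for }r\to\infty .
\end{equation}
We do not require $T-T_0$ to be small.
It is convenient to measure the fluctuations from the conduction state of the \emph{instantaneous} configuration,
\begin{equation}
T_{\rm tot}=T(\vec r;\vec x(t))+\theta(\vec r,t),\qquad P=P_0+p(\vec r,t).
\end{equation}
The source $H$ then drops out, and the motion of $\caS$ adds no linear terms to the matching conditions.
Let $T_\beta(\vec r)$ be the rate of change of $T(\vec r;\vec x)$ at fixed $\vec r$ when the particle moves with unit velocity in the direction $\beta$.
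If the particle carries its heat sources, then
\begin{equation}\label{comoving}
T_\beta=-\vec e^\beta\cdot\vec\nabla T .
\end{equation}

We now linearize in $\vec v$, $p$, $\theta$, the noises and the particle displacement. We take the time dependence $e^{st}$ with $s=-i\omega$.
The material derivative of the temperature becomes
\begin{equation}\label{Theta}
\Theta=s\theta+\vec v\cdot\vec\nabla T+\sum_\beta b_\beta T_\beta ,
\end{equation}
and the perturbation of the conductive heat flux is
\begin{equation}\label{dQ}
\delta\vec Q=-\kappa\vec\nabla\theta-(\kappa'\theta+\lambda p)\vec\nabla T,
\qquad\kappa'\equiv\frac{\partial\kappa}{\partial T},\quad\lambda\equiv\frac{\partial\kappa}{\partial P}.
\end{equation}
Equations~\eqref{hydro} turn into
\begin{subequations}\label{lin}
\begin{align}
&\vec\nabla\cdot\vec v=\alpha_p\Theta-s\chi_Tp&&\text{in }\caV,\label{lin1}\\
&s\varrho\vec v=\vec\nabla\cdot\big(-p\vec1+\vec\Gamma[\vec v]+\vec\tau\big)&&\text{in }\caV,\label{lin2}\\
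&C\Theta-s\alpha_pTp=-\vec\nabla\cdot(\delta\vec Q+\vec J)&&\text{in }\caV\text{ and }\caP.\label{lin3}
\end{align}
\end{subequations}
All coefficients are evaluated in the conduction state and thus vary in space, with $\alpha_p=\lambda=0$ in $\caP$.
The random stress and heat flux are independent, centered Gaussian fields with the local-equilibrium correlations \cite{Sengers.2006}
\begin{subequations}\label{LL}
\begin{align}
\mean{\tau_{ij}(\vec r,t)\tau_{kl}(\vec r',t')}&=2\kB T\big[\eta(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})+(\eta_{\rm b}-\tfrac23\eta)\delta_{ij}\delta_{kl}\big]\delta(\vec r-\vec r')\delta(t-t'),\\
\mean{J_i(\vec r,t)J_j(\vec r',t')}&=2\kB\kappa T^2\delta_{ij}\,\delta(\vec r-\vec r')\delta(t-t').
\end{align}
\end{subequations}

No linear term has been dropped in Eqs.~\eqref{lin}.
In particular we keep $\vec v\cdot\vec\nabla T$.
This term is small, by a P\'eclet number, compared with the terms that fix the conduction state. It is not small compared with the other terms in the equation for $\theta$.
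For a particle of size $R$ and speed $V$ it gives $\vec\nabla\cdot\vec v\sim\epsilon V/R$, which changes the flow by a fraction of order $\epsilon$ however slowly the particle moves.

Stationary fluctuations only exist around a stable state.
We therefore assume that the conduction state is linearly stable, and that the linear boundary value problems below have unique decaying solutions at real frequencies.

\section{Derivation of the generalized Langevin equation}\label{sec2}

With $\vec L$ the $6\times6$ tensor of inertia, the particle obeys $s\vec L\cdot\vec b=\vec h+\vec f_{\rm ext}$. The force and torque exerted by the fluid are
\begin{equation}\label{force}
h_\alpha=\int_\caS\vec e^\alpha\cdot\big(-p\vec1+\vec\Gamma[\vec v]+\vec\tau\big)\cdot\vec n\,\diff^2r ,
\end{equation}
where $\vec n$ points into the fluid.
References~\cite{Hauge.1973,Falasco.2016} evaluate $\vec h$ by pairing the fluctuating flow with the deterministic flow around the moving particle.
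That step needs the reciprocal theorem, which Eqs.~\eqref{lin} do not obey.
We pair the fluctuating flow with the solution of the adjoint problem instead, as is customary in hydrodynamic stability theory \cite{Luchini.2014}.
This yields first the friction and the noise, and then a relation between them.
Integrals without a label extend over $\caV$ and $\caP$, with derivatives taken separately in each region. We omit the volume element.

For each $\alpha=1,\dots,6$, let $(\vec u,q,\psi)=(\vec u^\alpha,q^\alpha,\psi^\alpha)$ solve the deterministic equations
\begin{subequations}\label{adj}
\begin{align}
&\vec\nabla\cdot\vec u=-s(\chi_Tq-\alpha_pT\psi)-\lambda\vec\nabla T\cdot\vec\nabla\psi&&\text{in }\caV,\label{adj1}\\
&s\varrho\vec u=\vec\nabla\cdot\big(-q\vec1+\vec\Gamma[\vec u]\big)+g\vec\nabla T&&\text{in }\caV,\label{adj2}\\
&sg=\vec\nabla\cdot(\kappa\vec\nabla\psi)-\kappa'\vec\nabla T\cdot\vec\nabla\psi&&\text{in }\caV\text{ and }\caP,\label{adj3}
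\end{align}
\end{subequations}
where
\begin{equation}
g\equiv C\psi-\alpha_pq .
\end{equation}
We require that $\vec u=\vec e^\alpha$ in $\caP$ and on $\caS$, that $\psi$ and $\kappa\,\vec n\cdot\vec\nabla\psi$ are continuous across $\caS$, and that all fields vanish at infinity.
For $\omega\neq0$ the shear, sound and heat waves of the distant fluid are all damped, so there are no surface terms at infinity.

Now take any fields $(\vec v,p,\theta)$ such that $\theta$ is continuous and $\vec v=\sum_\beta b_\beta\vec e^\beta$ in $\caP$ and on $\caS$. They need not solve Eqs.~\eqref{lin}.
With $\Theta$ and $\delta\vec Q$ given by Eqs.~\eqref{Theta} and \eqref{dQ}, define
\begin{align}\label{B}
\caB_\alpha[\vec v,p,\theta]\equiv{}&\int_\caV\Big\{s\varrho\,\vec u^\alpha\!\cdot\vec v+\vec\nabla\vec u^\alpha\!:\vec\Gamma[\vec v]-p\vec\nabla\cdot\vec u^\alpha-q^\alpha\vec\nabla\cdot\vec v-s(\chi_Tq^\alpha-\alpha_pT\psi^\alpha)p\Big\}\nonumber\\
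&+\int\big(\vec\nabla\psi^\alpha\cdot\delta\vec Q-g^\alpha\Theta\big).
\end{align}
We use $\vec\nabla\vec u:\vec\Gamma[\vec v]=\vec\nabla\vec v:\vec\Gamma[\vec u]$ and integrate by parts to remove all derivatives from $\vec v$ and $\theta$.
The coefficients of $p$, of $\vec v$ in the fluid, and of $\theta$ then vanish by Eqs.~\eqref{adj1}, \eqref{adj2} and \eqref{adj3}, respectively.
The surface terms $\theta\kappa\,\vec n\cdot\vec\nabla\psi^\alpha$ from the two sides of $\caS$ cancel.
What remains depends only on $\vec b$:
\begin{equation}\label{BZ}
\caB_\alpha[\vec v,p,\theta]=\sum_\beta Z_{\alpha\beta}b_\beta ,
\end{equation}
with
\begin{equation}\label{Z}
Z_{\alpha\beta}(\omega)=-\int_\caS\vec e^\beta\cdot\big(-q^\alpha\vec1+\vec\Gamma[\vec u^\alpha]\big)\cdot\vec n\,\diff^2r-\int g^\alpha T_\beta-\int_\caP g^\alpha\vec e^\beta\cdot\vec\nabla T .
\end{equation}

Suppose next that $(\vec v,p,\theta)$ does solve Eqs.~\eqref{lin}.
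We multiply these equations by $-q^\alpha$, $\vec u^\alpha$ and $-\psi^\alpha$, respectively, and integrate.
Equation~\eqref{force} and the continuity of $\vec n\cdot(\delta\vec Q+\vec J)$ give
\begin{subequations}
\begin{align}
\int_\caV\big(-q^\alpha\vec\nabla\cdot\vec v+\alpha_pq^\alpha\Theta-s\chi_Tq^\alpha p\big)&=0,\\
\int_\caV\big(s\varrho\,\vec u^\alpha\!\cdot\vec v+\vec\nabla\vec u^\alpha\!:\vec\Gamma[\vec v]-p\vec\nabla\cdot\vec u^\alpha\big)&=-h_\alpha-\int_\caV\vec\nabla\vec u^\alpha\!:\vec\tau,\\
\int\big(-C\psi^\alpha\Theta+s\alpha_pT\psi^\alpha p+\vec\nabla\psi^\alpha\cdot\delta\vec Q\big)&=-\int\vec\nabla\psi^\alpha\cdot\vec J .
\end{align}
\end{subequations}
The left-hand sides add up to $\caB_\alpha$.
Comparison with Eq.~\eqref{BZ} shows that $\vec h=-\vec Z\cdot\vec b+\vec\xi$. Hence $\vec Z$ is the friction tensor, and the Langevin noise is
\begin{equation}\label{xi}
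\xi_\alpha=-\int_\caV\vec\nabla\vec u^\alpha\!:\vec\tau-\int\vec\nabla\psi^\alpha\cdot\vec J .
\end{equation}
It is linear in $\vec\tau$ and $\vec J$, and therefore Gaussian with zero mean.
We write its correlations as $\mean{\xi_\alpha(\omega)\xi^*_\beta(\omega')}=2\pi\delta(\omega-\omega')S_{\alpha\beta}(\omega)$. Equations~\eqref{LL} then yield
\begin{equation}\label{S}
S_{\alpha\beta}=2\kB\int T\phi_{\alpha\beta},\qquad
\phi_{\alpha\beta}\equiv\vec\nabla\vec u^\alpha\!:\vec\Gamma[\vec u^{\beta*}]+\kappa T\,\vec\nabla\psi^\alpha\cdot\vec\nabla\psi^{\beta*}.
\end{equation}
The matrix $\vec\phi$ is Hermitian and non-negative.
It is the viscous plus thermal dissipation of the adjoint fields, and only its thermal part is present in $\caP$.

To relate $\vec S$ to $\vec Z$, we use the freedom in Eq.~\eqref{BZ} and insert
\begin{equation}
(\vec v,p,\theta)=(\vec u^{\beta*},-q^{\beta*},-T\psi^{\beta*}).
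\end{equation}
The right-hand side of Eq.~\eqref{BZ} is then $Z_{\alpha\beta}$, while
\begin{align*}
\Theta&=-sT\psi^{\beta*}+\vec u^{\beta*}\!\cdot\vec\nabla T+T_\beta,\\
\delta\vec Q&=\kappa T\vec\nabla\psi^{\beta*}+\big[(\kappa+T\kappa')\psi^{\beta*}+\lambda q^{\beta*}\big]\vec\nabla T .
\end{align*}
Collecting terms in Eq.~\eqref{B}, we find
\begin{equation}\label{Zsplit}
Z_{\alpha\beta}=sE_{\alpha\beta}+W_{\alpha\beta}+\int\phi_{\alpha\beta}-A_{\alpha\beta},
\end{equation}
where
\begin{align}
E_{\alpha\beta}&=\int_\caV\Big[\varrho\,\vec u^\alpha\!\cdot\vec u^{\beta*}+\chi_Tq^\alpha q^{\beta*}-\alpha_pT\big(\psi^\alpha q^{\beta*}+q^\alpha\psi^{\beta*}\big)\Big]+\int CT\psi^\alpha\psi^{\beta*},\\
W_{\alpha\beta}&=\int_\caV\big(q^{\beta*}\vec\nabla\cdot\vec u^\alpha-q^\alpha\vec\nabla\cdot\vec u^{\beta*}\big),\\
A_{\alpha\beta}&=\int\Big\{g^\alpha\big(\vec u^{\beta*}\!\cdot\vec\nabla T+T_\beta\big)-\big[(\kappa+T\kappa')\psi^{\beta*}+\lambda q^{\beta*}\big]\vec\nabla\psi^\alpha\cdot\vec\nabla T\Big\}.\label{A}
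\end{align}
The matrix $\vec E$ is Hermitian, $\vec W$ is anti-Hermitian, and $s$ is imaginary.
The first two terms of Eq.~\eqref{Zsplit} thus drop out of the Hermitian part of the friction:
\begin{equation}\label{ZH}
\tfrac12(\vec Z+\vec Z^\dagger)=\int\vec\phi-\tfrac12(\vec A+\vec A^\dagger).
\end{equation}

The contraction is now complete.
The particle velocity obeys
\begin{equation}\label{GLE}
\vec L\cdot\dot{\vec b}(t)=-\int_{-\infty}^t\vec Z(t-t')\cdot\vec b(t')\,\diff t'+\vec\xi(t)+\vec f_{\rm ext}(t),
\end{equation}
where $\vec Z(t)$ is the causal kernel whose transform is Eq.~\eqref{Z}.
Equations~\eqref{S} and \eqref{ZH} together are its fluctuation-dissipation relation.
In particular, the noise temperature of the degree of freedom $\alpha$ is
\begin{equation}\label{main}
\boxed{\;\caT_\alpha(\omega)\equiv\frac{S_{\alpha\alpha}}{2\kB\Real Z_{\alpha\alpha}}
=\frac{\int T\phi_{\alpha\alpha}}{\int\phi_{\alpha\alpha}-\Real A_{\alpha\alpha}}\;}
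\end{equation}
These results are exact consequences of Eqs.~\eqref{lin} and \eqref{LL}.
We call $\vec A$ the gain, because it offsets the damping without adding a source of noise.

The known results are special cases.
In equilibrium $\vec\nabla T$ and $T_\beta$ vanish, so $\vec A=0$ and $\caT_\alpha=T_0$ for any solvent.
If $\alpha_p=0$, Eq.~\eqref{adj3} has no source, so $\psi=g=0$ and again $\vec A=0$.
Equations~\eqref{adj} then describe the ordinary flow around the oscillating particle.
This gives Eq.~\eqref{old} for any shape and compressibility, which covers the formulas used in Refs.~\cite{Falasco.2016,Srivastava.2026}.

\section{Hot Brownian motion}\label{sec3}

From now on the particle carries its heat sources, so Eq.~\eqref{comoving} applies.

\subsection{Slow motion}

At $\omega=0$, Eq.~\eqref{adj3} is a homogeneous elliptic equation without a zeroth-order term. Its decaying solution is $\psi=0$, by the maximum principle.
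Hence $g=-\alpha_pq$, and Eqs.~\eqref{adj} reduce to
\begin{equation}\label{static}
\vec\nabla\cdot\vec u=0,\qquad\vec\nabla\cdot\vec\Gamma[\vec u]=\vec\nabla q+\alpha_pq\vec\nabla T .
\end{equation}
The fields are real and decay as in Stokes flow, $\vec u=O(r^{-1})$ and $q=O(r^{-2})$.
Equation~\eqref{Zsplit} becomes
\begin{equation}\label{Zstatic}
Z_{\alpha\beta}(0)=\int\phi_{\alpha\beta}-A_{\alpha\beta},\qquad
A_{\alpha\beta}=-\int_\caV\alpha_p\,q^\alpha(\vec u^\beta-\vec e^\beta)\cdot\vec\nabla T .
\end{equation}

Consider a uniformly heated sphere of radius $R$ that translates along the polar axis. We drop the index $\alpha$.
To first order, $T=T_0+\Delta T\,R/r$. Both $A$ and $\int(T-T_0)\phi$ can then be evaluated with the isothermal Stokes solution,
\begin{equation}\label{Stokes}
q=\frac{3\eta R}{2r^2}\cos\vartheta,\qquad u_r=\Big(\frac32x-\frac12x^3\Big)\cos\vartheta,\qquad x\equiv\frac Rr .
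\end{equation}
The dissipation of this flow in a shell $\diff x$ is $\zeta_0[\frac32(1-x^2)^2+x^4]\diff x$, with $\zeta_0=6\pi\eta R$.
The mean of $x$ with this weight is the known number $5/12$ \cite{Chakraborty.2011}.
The gain is
\begin{equation}\label{A0}
A=-\frac{4\pi}3\,\frac{3\eta R}2\,\epsilon\int_0^1\Big(1-\frac32x+\frac12x^3\Big)\diff x=-\frac\epsilon8\,\zeta_0 .
\end{equation}
Equation~\eqref{main} therefore gives
\begin{equation}\label{THBM}
\boxed{\;\caT(0)=T_0+\Big(\frac5{12}-\frac{\alpha_pT_0}8\Big)\Delta T+O(\Delta T^2)\;}
\end{equation}
for any compressibility, viscosities and heat conductivities.
This is the temperature in the Einstein relation, since Eq.~\eqref{GLE} gives the diffusivity $D=S(0)/[2Z(0)^2]=\kB\caT(0)/Z(0)$. It also enters the Boltzmann factor of the particle in a weak trap.

The first-order change of $\vec u$ is solenoidal and vanishes on $\caS$. It leaves $\int\phi$ unchanged to this order, because Stokes flow minimizes the dissipation.
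With $\eta'=\partial\eta/\partial T$ we thus have, to first order,
\begin{equation}\label{D}
\frac{Z(0)}{\zeta_0}=1+\Big(\frac5{12}\frac{\eta'}\eta+\frac{\alpha_p}8\Big)\Delta T,\qquad
\frac{D\zeta_0}{\kB T_0}=1+\Big[\frac5{12}\Big(\frac1{T_0}-\frac{\eta'}\eta\Big)-\frac{\alpha_p}4\Big]\Delta T .
\end{equation}
For rotations of the same sphere, Eqs.~\eqref{adj} are solved at every frequency by an azimuthal flow with $q=\psi=0$.
The gain vanishes, and the coefficient $3/4$ of Ref.~\cite{Rings.2012} is unchanged.

The factor $1/8$ can be checked against an exact solution that does not use Eq.~\eqref{Zsplit}.
Let $\eta$, $\kappa$ and $\alpha_p$ be constant, let $\epsilon$ be arbitrary, and set $R=\eta=1$.
The divergence of Eq.~\eqref{static} reads $\nabla^2q+\alpha_p\vec\nabla T\cdot\vec\nabla q=0$.
For $q=\cos\vartheta\sum_{n\ge2}\Pi_nr^{-n}$ it requires $(n-2)(n+1)\Pi_n=-\epsilon(n-1)\Pi_{n-1}$, so that
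\begin{equation}
\Pi_n=6\,\Pi_2\,(-\epsilon)^{n-2}\frac{n-1}{(n+1)!}.
\end{equation}
We write $\vec r\cdot\vec u=w(r)\cos\vartheta$ and use $\nabla^2(\vec r\cdot\vec u)=\vec r\cdot\nabla^2\vec u$. The radial part of Eq.~\eqref{static} is then
\begin{equation}
\Big(w'+\frac{2w}r\Big)'=-\sum_{n\ge2}\frac{2\Pi_n}{n-1}\,r^{-n}.
\end{equation}
The no-slip condition and $\vec\nabla\cdot\vec u=0$ imply $w(1)=w'(1)=1$. Integration over $r>1$ thus gives $\sum_n2\Pi_n/(n-1)^2=3$.
By Eq.~\eqref{adj2} and the divergence theorem, Eq.~\eqref{Z} equals the momentum flux of the adjoint flow through a distant sphere.
That flow tends to a Stokeslet with pressure $\Pi_2\cos\vartheta/r^2$, so $Z(0)=4\pi\Pi_2$. We obtain
\begin{equation}
\frac{\zeta_0}{Z(0)}=\sum_{j\ge0}\frac{6(-\epsilon)^j}{(j+1)(j+3)!}=1-\frac\epsilon8+\frac{\epsilon^2}{60}-\dots,
\end{equation}
in agreement with Eq.~\eqref{D}.

The gain in Eq.~\eqref{Zstatic} need not be symmetric.
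Suppose that the sphere is heated unevenly, as a Janus particle is, so that $T$ contains the dipole $R^2\,\vec t\cdot\vec r/r^3$.
To zeroth order, a rotation has $q^{3+j}=0$ and $\vec u^{3+j}-\vec e^{3+j}=-(1-x^3)\,\hat{\vec x}_j\times\vec r$.
Only the dipole survives the angular integration against the translational pressure \eqref{Stokes}.
Since $\int\vec\phi$ is symmetric at $\omega=0$, we find to first order
\begin{equation}\label{odd}
Z_{i,3+j}(0)-Z_{3+j,i}(0)=2\pi\eta R^2\alpha_p\sum_k\varepsilon_{ijk}t_k\int_0^1(1-x^3)\,\diff x
=\frac{3\pi}2\eta R^2\alpha_p\sum_k\varepsilon_{ijk}t_k .
\end{equation}
The force per angular velocity thus differs from the torque per velocity.
A position-dependent viscosity alone cannot produce this effect, because it preserves the reciprocal theorem.

\subsection{The noise spectrum}\label{spectrum}

We return to the translating, uniformly heated sphere and work to first order in $\Delta T$.
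We take the sphere to be a perfect heat conductor, as is appropriate for a metal. The dipolar field $\psi$ then vanishes in $\caP$ and on $\caS$.
In units with $R=\varrho=\eta=1$, Eq.~\eqref{main} reads
\begin{equation}\label{Xi}
\Xi(\omega)\equiv\frac{\caT(\omega)-T_0}{\Delta T}=\frac1{\Real Z}\Big(\int\frac\phi r+\alpha_pT_0\,\frac{\Real A}\epsilon\Big),
\end{equation}
and only the isothermal adjoint fields are needed on the right.

Let $c$ be the adiabatic sound speed and $\gamma>1$ the ratio of specific heats. Then $\chi_T=\gamma/c^2$ and $\alpha_p^2T_0/C=(\gamma-1)/c^2$.
We also define $a=\kappa/C$, $\ell=\frac43+\eta_{\rm b}$, $\Lambda=\lambda/(\kappa\chi_T)$, and $\Psi=C\psi/\alpha_p$.
Equations~\eqref{adj1} and \eqref{adj3} become
\begin{equation}\label{iso}
c^2\vec\nabla\cdot\vec u=-s\big[\gamma q-(\gamma-1)\Psi\big],\qquad s(\Psi-q)=a\nabla^2\Psi ,
\end{equation}
and, after an integration by parts,
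\begin{equation}\label{ReZ}
\Real Z=\int\phi=\int\Big[|\vec\nabla\vec u|^2+(\ell-1)|\vec\nabla\cdot\vec u|^2+\frac{a(\gamma-1)}{c^2}|\vec\nabla\Psi|^2\Big].
\end{equation}
The isothermal problem is solved by the classical superposition of a shear, a sound and a heat wave \cite{Epstein.1953}. We label them $j=0,1,2$ and set
\begin{equation}
f_j(r)=\frac{1+k_jr}{(1+k_j)r^2}\,e^{-k_j(r-1)},\qquad d_j\equiv-f_j'(1)=2+\frac{k_j^2}{1+k_j},\qquad\Real k_j>0 .
\end{equation}
Here $k_0^2=s$, while $k_1^2$ and $k_2^2$ are the roots of
\begin{equation}\label{disp}
c^2k^2(s-ak^2)=s(s-\ell k^2)(s-\gamma ak^2).
\end{equation}
The fields are
\begin{subequations}\label{modes}
\begin{align}
\vec u&=B_0\vec\nabla\times\vec\nabla\times(\vec rf_0\cos\vartheta)+\sum_{j=1,2}B_j\vec\nabla(f_j\cos\vartheta),\\
(q,\Psi)&=\sum_{j=1,2}B_j\,(q_j,\Psi_j)f_j\cos\vartheta,\qquad q_j=\ell k_j^2-s,\qquad\Psi_j=\frac{\gamma q_j+c^2k_j^2/s}{\gamma-1}.
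\end{align}
\end{subequations}
The boundary conditions for $u_r$, $u_\vartheta$ and $\Psi$ read
\begin{equation}
2B_0-d_1B_1-d_2B_2=1,\qquad(1-d_0)B_0+B_1+B_2=1,\qquad\Psi_1B_1+\Psi_2B_2=0 .
\end{equation}
With $d\equiv(d_1\Psi_2-d_2\Psi_1)/(\Psi_2-\Psi_1)$ they give
\begin{equation}\label{amp}
B_0=-\frac{d+1}{(d_0-1)d-2},\qquad B_1+B_2=-\frac{d_0+1}{(d_0-1)d-2},\qquad Z=-\frac{4\pi s}3(2B_0+B_1+B_2).
\end{equation}
The last expression follows from the momentum balance $Z=s\int_\caV u_z$.

Let $U$, $N$, $\hat q$ and $\hat\Psi$ be the factors multiplying $\cos\vartheta$ in $u_r$, $\vec\nabla\cdot\vec u$, $q$ and $\Psi$.
Terms of the form $\Real\int\psi^*\vec\nabla\psi\cdot\vec\nabla T$ in Eq.~\eqref{A} vanish, because $T$ is harmonic and $\psi=0$ on $\caS$.
In the term with $\lambda$ we eliminate $q^*$ by Eq.~\eqref{iso}. This leaves
\begin{equation}\label{A1}
\Real A=\frac{4\pi\epsilon}3\Real\int_1^\infty\Big[(\hat\Psi-\hat q)(1-U^*)+\frac{a\Lambda}sN^*\hat\Psi'\Big]\diff r .
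\end{equation}
Equations~\eqref{Xi} and \eqref{modes}--\eqref{A1} give the first-order noise temperature at all frequencies, in terms of integrals of elementary functions.

In our units $1/c$ stands for the Knudsen number $\eta/(\varrho cR)$, which is below $10^{-2}$ for $R=100\,$nm in water.
We therefore study $c\to\infty$ at fixed $a$, $\ell$, $\gamma$, $\Lambda$ and $\alpha_pT_0$. This is the limit of a large particle in a given solvent.
As long as $|\omega|=O(c)$, Eqs.~\eqref{iso}, \eqref{disp} and \eqref{modes} give
\begin{subequations}\label{asym}
\begin{align}
&k_1\simeq s/c,\qquad k_2^2\simeq s/a,\qquad B_2\simeq(\gamma-1)\,asB_1/c^2,\\
&\hat\Psi\simeq sB_1(f_2-f_1),\qquad\hat\Psi-\hat q\simeq B_1(sf_2-ak_1^2f_1),\qquad N\simeq k_1^2B_1\big[f_1+(\gamma-1)f_2\big],
\end{align}
\end{subequations}
where each coefficient has a relative error $O(\omega/c^2)$.
We will also use $\int_1^\infty f_1\diff r=1/(1+k_1)$ and $f_1,f_1'=O(1/r)$.
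There are three frequency ranges. They are separated by fixed numbers $\omega_0\gg1$ and $y_0\ge1$.

(i) \emph{Viscous range, $|\omega|\le\omega_0$.}
Here $d=2+O(\omega^2/c^2)$. Equation~\eqref{amp} gives $sB_1\to-\frac12(3+3k_0+k_0^2)$ and $Z\to6\pi(1+k_0+k_0^2/9)$.
The radial velocity is $U=U_\infty+O(c^{-2}r^{-1})$, where
\begin{equation}
U_\infty(r)=\frac1{r^3}\Big[1+3\int_1^rr'e^{-k_0(r'-1)}\diff r'\Big]=O(1/r)
\end{equation}
belongs to the incompressible flow.
The density $\phi\ge0$ converges pointwise to its incompressible form, and its integral $\Real Z$ converges to the corresponding value. Hence $\int\phi/r$ converges too.
In Eq.~\eqref{A1}, all contributions except that of $sB_1f_2$ are $O(c^{-2})$, uniformly in $\omega$.
We obtain
\begin{equation}\label{visc}
\caT(\omega)\to\caT_{\rm inc}(\omega)-\alpha_pT_0\,\Delta T\,G(\omega),\qquad
G=\frac{\Real\big[(3+3k_0+k_0^2)\int_1^\infty f_2\,(1-U_\infty^*)\,\diff r\big]}{9(1+\Real k_0)},
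\end{equation}
with $k_2=\sqrt{s/a}$.
Here $\caT_{\rm inc}$ is the constant-density spectrum \eqref{old} of Ref.~\cite{Falasco.2014}.
One finds $G(0)=1/8$, as required by Eq.~\eqref{THBM}.
At finite frequency, $G$ depends on the Prandtl number $1/a$.

(ii) \emph{Intermediate and acoustic range, $\omega_0\le|\omega|\le y_0c$.}
Put $y=|\omega|/c$.
Then $d=d_1+O(c^{-1/2})$, and $|d_1|^2\simeq(4+y^4)/(1+y^2)>2$. Since $|d_0|\simeq|\omega|^{1/2}$, we have $B_1=O(1)$ and $B_0=O(|\omega|^{-1/2})$.
It follows that $U=O(1/r)$ and $U'=O(1)$, and so $1-U=O(r-1)$.
The heat wave contributes $O(|s|/|k_2|^2)=O(1)$ to the integral in Eq.~\eqref{A1}, and the remaining terms contribute $O(|k_1|^2)=O(1)$.
Thus $\Real A=O(\epsilon)$ uniformly in this range.

At fixed $y>0$ we have $B_1\to-1/d_1$ and
\begin{equation}\label{Zac}
\frac Zc\to\frac{4\pi}3\frac{k_1}{d_1},\qquad\frac{\Real Z}c\to\frac{4\pi}3\frac{y^4}{4+y^4}.
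\end{equation}
The sound wave has $\phi=O(r^{-2})$ and is absorbed over a distance $O(c)$. It therefore adds only $O(\ln c)$ to $\int\phi/r$.
The leading contribution comes from the two boundary layers.
The shear layer has the velocity amplitude $1+1/d_1$, and the thermal layer has the amplitude $sB_1$ in $\Psi$. Hence
\begin{equation}
\int\frac\phi r\simeq\frac{4\pi}3\sqrt{\frac{cy}2}\;\frac{2|d_1+1|^2+(\gamma-1)\sqrt a\,y^2}{|d_1|^2}.
\end{equation}
The gain is of lower order, and Eq.~\eqref{Xi} yields
\begin{equation}\label{dip}
\Xi\simeq\sqrt{\frac2c}\;\frac{y^4+3y^2+9+\frac12(\gamma-1)\sqrt a\,y^2(1+y^2)}{y^{7/2}} .
\end{equation}
For $\gamma=1$ this is the acoustic dip found in Ref.~\cite{Srivastava.2026}, Eq.~(18).
The term with $\gamma-1$ is due to the random heat flux. It has the same order in the Knudsen number.

(iii) \emph{High frequencies, $|\omega|\ge c$.}
Here we only need a bound.
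Let $\|\cdot\|$ be the $L^2$ norm.
Since $u_z=1$ on the unit sphere, Dirichlet's principle gives $\|\vec\nabla\vec u\|^2\ge4\pi$.
The function $F=(\vec u^*-\hat{\vec z})\cdot\vec\nabla r^{-1}$ vanishes on $\caS$. Hardy's inequality $\|\vec u/r\|\le2\|\vec\nabla\vec u\|$ shows that $\|\vec\nabla F\|=O(\|\vec\nabla\vec u\|)$.
By Eq.~\eqref{iso}, the first term of Eq.~\eqref{A1} is the real part of $-(\epsilon a/s)\int\vec\nabla\Psi\cdot\vec\nabla F$.
The Cauchy--Schwarz inequality, applied to both terms, and Eq.~\eqref{ReZ} give
\begin{equation}
|\Real A|=O\Big(\frac{|\epsilon|}{|\omega|}\|\vec\nabla\Psi\|\,\|\vec\nabla\vec u\|\Big)=O\Big(\frac{|\epsilon|c}{|\omega|}\Big)\Real Z .
\end{equation}

At every frequency we have $0\le\int\phi/r\le\Real Z$ and $\Real Z\ge4\pi$.
The estimates (i)--(iii) therefore show that $\Xi(\omega)$ is bounded, uniformly in $\omega$ and in large $c$.

\subsection{The kinetic temperature}

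Let the sphere have mass $m$ and mobility $\mu=(sm+Z)^{-1}$.
Equation~\eqref{GLE} gives the velocity variance
\begin{equation}
\mean{V_z^2}=\int_{-\infty}^\infty\frac{\diff\omega}{2\pi}\,|\mu|^2S=\frac\kB\pi\int_{-\infty}^\infty\caT\Real\mu\,\diff\omega .
\end{equation}
A compressible fluid exerts no impulsive reaction, so a unit impulse initially gives the sphere the velocity $1/m$.
By causality, $(m/\pi)\int\Real\mu\,\diff\omega=1$, with or without heating.
To first order in $\Delta T$ we therefore have
\begin{equation}\label{Tkin0}
T_{\rm kin}\equiv\frac{m\mean{V_z^2}}\kB=T_0+\Delta T\int_{-\infty}^\infty\Xi(\omega)\,\frac m\pi\Real\mu\,\diff\omega ,
\end{equation}
where $\mu$ is now the isothermal mobility. The weight $(m/\pi)\Real\mu$ is a probability density.

For $c\to\infty$ this weight splits into two parts, as is known from the equilibrium theory \cite{Zwanzig.1975}.
Let $M=m+2\pi/3$ be the particle mass plus half the displaced fluid mass.
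At fixed $\omega$, the mobility tends to
\begin{equation}
\mu_\infty=\big[sM+6\pi(1+\sqrt s)\big]^{-1},
\end{equation}
whose total weight is $m/M$.
At fixed $k=s/c\ne0$, Eq.~\eqref{Zac} gives
\begin{equation}
c\mu\to\frac1{Mk}+\frac{(M-m)\,k}{M(mk^2+2Mk+2M)}.
\end{equation}
The first term is imaginary.
The second is analytic for $\Real k\ge0$ and decays as $(m^{-1}-M^{-1})/k$, so its weight is $1-m/M$.

The two weights add up to one.
Consider the windows $|\omega|\le\omega_0$ and $y_0^{-1}\le|\omega|/c\le y_0$. The weight outside them tends to zero if we let first $c\to\infty$ and then $\omega_0,y_0\to\infty$.
Since $\Xi$ is uniformly bounded, this remainder does not contribute to Eq.~\eqref{Tkin0}.
Inside the windows we use dominated convergence. The limit of $\Xi$ is given by Eq.~\eqref{visc} in the first, and it vanishes by Eq.~\eqref{dip} in the second.
To first order in $\Delta T$, and for small Knudsen number, we thus arrive at
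\begin{equation}\label{Tkin}
\boxed{\;T_{\rm kin}=T_0+\frac mM\Big(T^V-T_0-\alpha_pT_0\,\Delta T\,\bar G\Big)\;}
\end{equation}
with
\begin{equation}
T^V=\frac M\pi\int_{-\infty}^\infty\caT_{\rm inc}\Real\mu_\infty\,\diff\omega,\qquad
\bar G=\frac M\pi\int_{-\infty}^\infty G\Real\mu_\infty\,\diff\omega .
\end{equation}
Here $T^V$ is the kinetic temperature of the constant-density theory \cite{Falasco.2014}.
Equation~\eqref{Tkin} also holds for $\alpha_p=0$, where the heat wave and the gain are absent.

\section{Discussion}\label{sec4}

We have reduced the complete linear fluctuating hydrodynamics of a non-isothermal solvent to a Langevin equation for a suspended particle.
The Gaussian noise and the memory friction of Ref.~\cite{Falasco.2016} survive, but the relation between them changes in three ways.
The temperature is weighted by the dissipation of the adjoint flow. Heat conduction contributes to that dissipation. Finally, the friction contains the gain $\vec A$, so the noise temperature need not be an average of the solvent temperature.

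The sign of the correction in Eq.~\eqref{THBM} has a simple origin.
Fluid ahead of a moving hot sphere is being heated and expands, while fluid behind it cools and contracts.
Both oppose the motion.
To first order this additional friction brings no additional noise, and so it lowers the effective temperature.
That variable density affects the drag on a heated sphere has long been known \cite{Kassoy.1966,Ganguli.2019}. What we add is its consequence for the fluctuation-dissipation relation.

The correction removes the fraction $\frac3{10}\alpha_pT_0$ of the previously predicted excess temperature.
This is about $2\%$ for water at room temperature, so Eq.~\eqref{old} remains a good approximation for slow motion in water.
It is about $10\%$ for ethanol or toluene.
For $\alpha_pT_0>10/3$, which occurs in supercritical fluids near the critical point, weak heating gives $\caT(0)<T_0$.
The particle position is then colder than every point of the solvent, which Eq.~\eqref{old} excludes for any positive weight $\phi$.
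This is consistent with the second law, since the cooling is powered by the heat that flows from the particle to its surroundings.
A test that needs no calibration of $\Delta T$ is the ratio of the translational to the rotational excess temperature, for which we predict $\frac59-\frac16\alpha_pT_0$.

Equation~\eqref{Tkin} extends to hot particles the resolution of the equipartition paradox in Refs.~\cite{Bedeaux.1974,Zwanzig.1975}.
The part of the velocity variance that relaxes by emitting sound is $\kB T_0(m^{-1}-M^{-1})$.
It stays at the ambient temperature because the sound is absorbed far from the particle.
The bare mass and the added-mass description therefore define different kinetic temperatures, although they define the same one in equilibrium.
For a neutrally buoyant sphere, the two excess temperatures differ by the factor $m/M=2/3$.
For a light sphere, $T_{\rm kin}$ approaches $T_0$, whereas $T^V$ approaches $T_0+0.86\,\Delta T$ \cite{Falasco.2014}.

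The results have different ranges of validity.
Those of Sec.~\ref{sec2} hold for any shape and any stable conduction state.
Equations~\eqref{THBM} and \eqref{odd} are first order in the heating, so they need $\alpha_p\Delta T\ll1$ as well as $\Delta T\ll T_0$.
Equations~\eqref{visc}, \eqref{dip} and \eqref{Tkin} assume in addition a perfectly conducting sphere and a small Knudsen number. The last two also need a sample larger than the absorption length of sound.

All results rest on local equilibrium, on the Navier--Stokes and Fourier laws, and on linearization, which requires small Reynolds and P\'eclet numbers.
Near a critical point the particle must be large compared with the correlation length.
Like Ref.~\cite{Falasco.2016}, we have left out drifts that are quadratic in the fluctuations, as well as thermophoretic slip.
A slip proportional to the tangential temperature gradient vanishes on the isothermal surface of a perfect conductor, but it would have to be added for a complete description of a Janus particle.

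\end{document}
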